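# An exponentially narrow Berezinskii–Kosterlitz–Thouless phase with long-range couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the two-dimensional XY model with couplings decaying as $1/r^{2+\sigma}$, a quasi-long-range ordered phase has been predicted either for every $\sigma$ or only for $\sigma>7/4$, while simulations find none for $\sigma<2$. We determine how this phase ends. Using the complete second-order renormalization group flow of vortices and long-range couplings, we show that it survives down to $\sigma=7/4$, but that its width in temperature vanishes as $\delta^{p}e^{-B/\sqrt\delta}$, with $\delta=\sigma-7/4$. The constants $B\approx9.723$ and $p\approx-1.912$ are universal, and we obtain both in closed form. Below an exponentially large length, the two transitions that bound the phase look like a single second-order transition. Its apparent exponents obey a relation with no adjustable parameter, which is consistent with published Monte Carlo data.

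## Introduction

The Berezinskii–Kosterlitz–Thouless (BKT) transition [1] separates a disordered phase from one with quasi-long-range order (QLRO). Slowly decaying couplings, such as those of Rydberg arrays [2], allow a third phase with nonzero magnetization [3]. The question is whether QLRO still fits between the other two. We study it in the square-lattice model

$$
H=-\sum_{\langle i,j\rangle}\cos(\phi_i-\phi_j)-g\sum_{|i-j|>1}\frac{\cos(\phi_i-\phi_j)}{|i-j|^{2+\sigma}},\qquad g>0. \tag{1}
$$

Three answers have been given. Giachetti *et al.* [4], extending Sak's criterion [5], found an intermediate QLRO phase for $7/4<\sigma<2$. Walther, Willsher and Knolle [6] added a coupling between vortices and the long-range term, and concluded that the phase exists for all $\sigma$. Monte Carlo studies up to linear size $L=8192$ report one second-order transition for all $\sigma<2$ [7,8].

The closest work to ours is a recent analysis by Giachetti [9]. It confirms that QLRO is locally stable only for $\sigma>7/4$, computes one second-order term of the flow, and proposes a critical fixed point for $\sigma<7/4$. It leaves two explanations of the simulations open: the phase may be narrow, or further fixed points may remove it from the phase diagram. It also suggests conformal perturbation theory as a way forward.

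In this Letter we compute the width of the phase. Let $\beta_{\rm BKT}$ and $\beta_{\rm m}$ be the inverse temperatures at which QLRO and magnetization set in. As $\delta=\sigma-7/4\to0^+$ at fixed $g$, we find

$$
\boxed{\ \beta_{\rm m}-\beta_{\rm BKT}=C(g)\,\delta^{\,p}\,e^{-B/\sqrt\delta}\,[1+o(1)]\ } \tag{2}
$$

with $0<C(g)<\infty$ and

$$
B=\frac{17\pi}{16}\sqrt{\frac{34}{c}}\approx9.723,\qquad p=1-\frac{408-17f}{32c}\approx-1.912. \tag{3}
$$

The two constants entering here are

$$
c=\tfrac{13}{2}-2\sqrt2\ln(1+\sqrt2)\approx4.0071,\qquad f=8\ln2+\tfrac12-c\approx2.0381. \tag{4}
$$

The derivation is a perturbative renormalization group (RG) calculation, not a mathematical proof. As usual, we identify runaway flows with the ordered and disordered phases. The calculation is controlled at all scales for small $g$. For $g=1$ it needs one assumption, that the critical trajectory enters the weak-coupling region, which we test against the simulations.

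## Landau–Peierls-type argument

We first compare the energy and entropy of two kinds of pairs. Let $K$ be the stiffness in units of temperature at the length $r=e^l$. Write $\kappa=\pi K=2+x$, so that spin waves give the correlation exponent $\eta=1/(2\kappa)$.

A vortex–antivortex pair of size $r$ has weight $r^{-2\kappa}$. Expanding the Boltzmann factor in $g$ produces *bonds* $e^{i(\phi_i-\phi_j)}$, whose mean weight is proportional to $g\,r^{-2-\sigma-\eta}$. Either pair has about $r^4$ placements in a region of size $r$. The numbers of vortex pairs and of bonds at that scale are therefore

$$
v\propto r^{4-2\kappa},\qquad u\propto r^{2-\sigma-\eta}. \tag{5}
$$

Bonds stiffen the system and vortex pairs soften it. With a dot denoting $d/dl$, and in the normalization of the End Matter, $\dot x=u-v$ to leading order.

QLRO requires both numbers to vanish at large $r$. This means $2<\kappa<1/[2(2-\sigma)]$, or $0<x<8\delta$ for small $\delta$ [4,9]. Both inequalities refer to the same renormalized stiffness. The effective temperature of Ref. [6] is this stiffness to first order in $g$, but there it is used in the vortex criterion and not in $\eta$. Using it in both restores the threshold $\sigma=7/4$.

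To see which temperatures flow into the stable interval, write

$$
u=s\,e^{z/8},\qquad v=s\,e^{-2z}. \tag{6}
$$

The stiffness then drops out of the flow of $s$, and Eq. (5) gives

$$
\dot s=-\tfrac{16}{17}\delta\,s,\qquad \dot z=x-\tfrac{8}{17}\delta,\qquad \ddot z=s\left(e^{z/8}-e^{-2z}\right). \tag{7}
$$

Thus $z$ moves like a particle on a hill whose height $s$ slowly decreases. Rolling off to the right leads to magnetization, and rolling off to the left to free vortices. QLRO results only if the particle stays near the top until the hill has flattened. Deviations from the top grow at the rate

$$
\omega=\sqrt{17s/8}, \tag{8}
$$

so the admissible temperatures form an interval of width roughly $\exp(-\int\omega\,dl)$.

This argument is not sufficient near $\sigma=7/4$. As $\delta\to0$, the decay of $s$ in Eq. (7) stops, and the omitted term of order $s^2$ takes over. Its sign decides whether the hill flattens at all, and its size fixes $B$.

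## Renormalization group analysis

The End Matter derives the flow including all second-order terms that affect Eq. (2):

$$
\begin{aligned}
\dot x&=u-(1+x)\,v,\\
\dot u/u&=-\delta+\frac x8+\frac f{16}\,u-\frac{\ln2}{4}\,v,\\
\dot v/v&=-2x-4\ln2\;u-\frac v2 .
\end{aligned} \tag{9}
$$

The equations close without an additional coupling, and no coefficient is singular at $\delta=0$.

There is a central trajectory that stays near the top of the hill, with $x$ and $z$ of order $s+\delta$. Setting $u\simeq v\simeq s$ in $\dot s/s=(16\,\dot u/u+\dot v/v)/17$ gives

$$
\dot s=-\frac{s}{17}\,(16\delta+c\,s), \tag{10}
$$

with $c$ as in Eq. (4). **Since $c>0$, there is no weak-coupling fixed point with $s>0$ for $\delta\ge0$.** The hill therefore always flattens. For $\delta<0$, Eq. (10) has the zero $s=16|\delta|/c$, which is the fixed point proposed in Ref. [9].

A small change of temperature displaces $z$ from the central trajectory by an amount $z_1$. Linearizing Eq. (9) gives

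$$
\ddot z_1+2\mu s\,\dot z_1=\omega^2z_1,\qquad \mu=\frac34-\frac f{32}-\frac c{34}\approx0.5685. \tag{11}
$$

As long as $s\gg\delta^2$, the coefficients vary slowly on the scale $1/\omega$, and the growing solution is

$$
z_1\propto s^{-1/4}\exp\int(\omega-\mu s)\,dl. \tag{12}
$$

The outcome is decided in the last stage of the flow, where $s\sim\delta^2$. There Eq. (7) is accurate. In terms of $\rho=17\omega/(8\delta)$, which decreases along the flow, it contains no parameter:

$$
z''+\frac{z'}{\rho}=\frac8{17}\left(e^{z/8}-e^{-2z}\right),\qquad z\simeq A\,K_0(\rho)\quad(\rho\to\infty). \tag{13}
$$

Here $K_0$ is the modified Bessel function, and the amplitude $A$ is linear in $\beta$. Equation (13) is the Poisson–Boltzmann equation for a line charge in a 16:1 electrolyte. The two phase transitions correspond to its two counterion-condensation thresholds [10].

We show in the End Matter that the solution reaches $\rho=0$ precisely when $A$ lies in a bounded interval, with endpoints $A_-<0<A_+$. In that case $-\rho z'\to Q(A)\in[-1,16]$, and the flow ends in QLRO with

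$$
\eta=\frac14-\frac{\delta}{17}\,[1+Q(A)]. \tag{14}
$$

The limits $Q=-1$ and $Q=16$ correspond to $\eta=1/4$ and $\eta=2-\sigma$. For $A<A_-$ the vortices proliferate, and for $A>A_+$ the bonds do.

It remains to match Eq. (12) to Eq. (13). Choose a reference scale at which the central trajectory has $s=s_0$, with $\delta^2\ll s_0\ll1$. Let $\omega_0$ be the corresponding rate and $z_0(\beta)$ the growing displacement at that scale. The matching gives

$$
\beta_{\rm m}-\beta_{\rm BKT}\simeq\frac{A_+-A_-}{|\partial_\beta z_0|}\sqrt{\frac{4\pi\delta}{17\omega_0}}\left(1+\frac{cs_0}{16\delta}\right)^{17\mu/c}\exp\left[-\frac{2B}{\pi\sqrt\delta}\arctan\sqrt{\frac{cs_0}{16\delta}}\,\right]. \tag{15}
$$

As $\delta\to0$, the arctangent equals $\pi/2-O(\sqrt\delta)$. All dependence on the microscopic model then moves into a constant prefactor. This yields Eq. (2), with $p=\frac12-17\mu/c$.

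By Eq. (10), the last stage is reached only at $\ln r\simeq(17/16\delta)\ln(1/\delta)$. Smaller systems see a single unstable trajectory and hence one apparent critical point.

We can compute the exponents that such systems display. Since $u\propto r^{2-\sigma}G(r)$, where $G$ is the spin correlation function, Eq. (10) gives

$$
\eta_{\rm eff}=2-\sigma-\frac{\dot u}{u}=\frac14+\frac{cs-\delta}{17}. \tag{16}
$$

The temperature derivative of the logarithm of the susceptibility is proportional to $z_1$. That of a dimensionless ratio such as $\xi/L$, with $\xi$ the correlation length, is proportional to the stiffness deviation $\dot z_1\simeq\omega z_1$. By Eq. (12), these two estimators of $1/\nu$ give, respectively,

$$
y_\pm=\sqrt{\frac{17s}{8}}-\mu s\pm\frac{\eta_{\rm eff}-2+\sigma}{4},\qquad s=\frac{17(\eta_{\rm eff}-\frac14)+\delta}{c}. \tag{17}
$$

The relative order of the neglected terms is $s+\delta$ and $\rho^{-2}$. Equation (17) predicts the apparent $1/\nu$ from the apparent $\eta$ with no free parameter.

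## Discussion

We have found that the BKT transition persists down to $\sigma=7/4$ and no further. Near that point the phase it opens is narrower than any power of $\sigma-7/4$. Of the two explanations left open in Ref. [9], narrowness is therefore unavoidable, and no additional fixed point exists at weak coupling.

The table compares Eq. (17) with the exponents in Table I of the preprint version of Ref. [7]. The errors on $y_\pm$ are propagated from $\eta$ and do not include higher orders.

| $\sigma$ | measured $\eta$ | $s$ | $y_+$ | $y_-$ | measured $1/\nu$ |
|---|---|---|---|---|---|
| 1.750 | 0.329(14) | 0.34 | 0.67(4) | 0.63(4) | 0.66(4) |
| 1.875 | 0.288(10) | 0.19 | 0.57(5) | 0.49(4) | 0.60(2) |
| 2.000 | 0.25(1) | 0.06 | 0.39(10) | 0.27(10) | 0.50(3) |

The estimator of $1/\nu$ favored in Ref. [8] is the one that corresponds to $y_+$, and $y_+$ agrees with the data to about one standard error. This is a consistency check and not a precision test. Fitted exponents depend on the range of sizes, $s$ is not very small, and $\delta=1/4$ is at the limit of the expansion. Even so, exponents that were read as evidence against Sak's criterion are about what the flow (9) requires. This supports the assumption made for $g=1$.

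At $\sigma=15/8$, the simulated sizes correspond to $s\approx0.19$ and $\rho\approx11$. With the rough estimate $A_+\sim10^2$ from the End Matter, Eq. (15) places the whole QLRO phase within $\Delta z\sim10^{-2}$ at that scale. Finite-size rounding extends over $\Delta z\sim1$. Reaching the nonlinear regime $\rho\lesssim6$ would take systems roughly $10^4$ times larger in linear size. These figures are orders of magnitude only.

Two tests are more accessible. First, for $7/4\le\sigma<2$ the apparent exponents should drift with size along the curve (17). Second, the two estimators of $1/\nu$ should differ by $(\eta_{\rm eff}-2+\sigma)/2$, whereas at a true fixed point they would agree. Reducing $g$ lowers $s_0$ and offers the most direct way to resolve the phase itself. Dipolar Rydberg arrays, with $\sigma=1$, lie well outside the range where QLRO is stable.

## End Matter

### RG flow equations

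Near $\kappa=2$, $\delta=0$, the long-distance theory is a compact free field. Following Behan *et al.* [11], the long-range term can be written as a local coupling $\chi^*e^{i\phi}+{\rm c.c.}$ to a Gaussian field $\chi$ with correlator $r^{-2-\sigma}$. This coupling, the vortex operator and $(\nabla\phi)^2$ are almost marginal. Every other operator allowed by the O(2) and lattice symmetries has dimension at least that of $|\chi|^2$, which is $15/4$. The flow therefore closes on $x$, $u$ and $v$.

We give a pair at complex positions $\zeta_1,\zeta_2$ the weight $Y\,d^2\zeta_1d^2\zeta_2/|\zeta_1-\zeta_2|^4$. Here $Y=u/\pi^2$ for bonds and $Y=v/16\pi^2$ for vortices, evaluated at the size of the pair. The tail of the interaction is not renormalized [5], so

$$
\dot u/u=2-\sigma-2\Delta_{\rm s},\qquad \dot v/v=4-2\Delta_{\rm v}, \tag{18}
$$

where $\Delta_{\rm s}$ and $\Delta_{\rm v}$ are the running dimensions of the spin and of the vortex.

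An operator with spin charge $e$ and vorticity $m$ carries momenta $k,\bar k=e/(2\sqrt\kappa)\pm m\sqrt\kappa$, and has free dimension $e^2/(4\kappa)+\kappa m^2$. Place such a probe at $0$ and its conjugate at $r=e^l$. As in Ref. [9], set $w=\zeta/(r-\zeta)$ and $\tau=w_1/w_2$.

A pair with momenta $\pm(k',\bar k')$ multiplies the probe correlator by $\tau^{\alpha}\bar\tau^{\bar\alpha}$, where $\alpha=kk'$ and $\bar\alpha=\bar k\bar k'$. The pair measure is Möbius invariant. To first order in $Y$, the logarithm of the correlator therefore changes by $Y\int I\,d^2w/|w|^2$, with

$$
I=\int_{|1-\tau|>\epsilon}\frac{d^2\tau}{|1-\tau|^4}\left[\frac{\tau^{\alpha}\bar\tau^{\bar\alpha}+\tau^{-\alpha}\bar\tau^{-\bar\alpha}}{2}-1\right],\qquad \epsilon=\frac{|1+w|^2}{r|w|}. \tag{19}
$$

The cutoff $\epsilon$ is the image of the lattice spacing. To evaluate $I$, we use the complex beta integral with an analytic regulator $h$:

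$$
\int\frac{d^2\tau\;\tau^{\alpha}\bar\tau^{\bar\alpha}}{|1-\tau|^{4-2h}|\tau|^{h}}
=\frac{\pi\,\Gamma(h-1)\,\Gamma(1+\alpha-\frac h2)\,\Gamma(1-\bar\alpha-\frac h2)}{\Gamma(2-h)\,\Gamma(\alpha+\frac h2)\,\Gamma(-\bar\alpha+\frac h2)}
=\pi\alpha\bar\alpha\left[\frac1h+T\right]+O(h). \tag{20}
$$

The finite part is

$$
T(\alpha,\bar\alpha)=2-2\gamma_E-\tfrac12\left[\psi(\alpha)+\psi(1+\alpha)+\psi(-\bar\alpha)+\psi(1-\bar\alpha)\right], \tag{21}
$$

where $\psi$ is the digamma function and $\gamma_E$ is Euler's constant.

The regulated measure is invariant under $\tau\to1/\tau$, and the subtracted constant in Eq. (19) contributes only $O(h)$. The integrand of Eq. (19) diverges only logarithmically, so $1/h$ translates into $2\ln(1/\epsilon)$. Hence $I=\pi\alpha\bar\alpha\,[2\ln(1/\epsilon)+T]$.

The angular average of $\ln(1/\epsilon)$ is $l-\big|\ln|w|\big|$. Integrating over $\big|\ln|w|\big|<l$ gives $4\pi^2Y\alpha\bar\alpha\,(l^2+Tl)+O(1)$. The probe dimension is therefore shifted by

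$$
-2\pi^2Y\alpha\bar\alpha\,(2l+T). \tag{22}
$$

The term in $l$ is the running of the stiffness. It comes from small pairs, and for any $\kappa$ and any probe it gives $\dot\kappa=u-\kappa^2v/4$. This is the first line of Eq. (9).

The finite terms are needed at $\kappa=2$. Gauss's digamma formula gives $\psi(\frac18)+\psi(\frac78)=-2\gamma_E-8\ln2-2\sqrt2\ln(1+\sqrt2)$, and so:

- For a spin and a bond, $\alpha=\bar\alpha=\frac18$ and $T=8\ln2+2\sqrt2\ln(1+\sqrt2)-6=f$.
- For a spin and a vortex pair, or a vortex and a bond, $\alpha=-\bar\alpha=\frac12$ and $T=4\ln2$.

It follows that

$$
\Delta_{\rm s}=\frac1{4\kappa}-\frac f{32}u+\frac{\ln2}{8}v,\qquad \Delta_{\rm v}=\kappa+2\ln2\;u-\frac{t_v}{2}\,v. \tag{23}
$$

The remaining coefficient $t_v$ belongs to the short-range model. On its separatrix, the scheme-independent two-loop flow is $\dot x=-x^2-x^3/2$ [12]. Combined with $\dot x=-(1+x)v$, this requires $v=x^2-x^3/2$. Then $\dot v/v=-2x-x^2/2$, so $t_v=-1/2$. Equations (18) and (23) now give Eq. (9).

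### Checks of the coefficients

The term $-4\ln2\;u$ in $\dot v/v$ agrees with Eq. (16) of Ref. [9], in whose convention $u=\pi^2g/2$.

A stronger check is to replace the bonds by a local anisotropy $\cos4\phi$. Its self-coupling equals $t_v$ by duality, and Eq. (21) gives the mixed coefficient $T(2,-2)=-1/2$. The flow becomes

$$
\dot x=u-(1+x)v,\qquad \dot u/u=-\dot v/v=2x-\tfrac12(u-v). \tag{24}
$$

It has the fixed line $x=0$, $u=v$, with eigenvalues $\lambda_\pm=\pm2\sqrt u-u$. These satisfy $(2-\lambda_+)(2-\lambda_-)=4+O(u^2)$. Both the fixed line and this product of dimensions are known properties of the fourfold model [13]. The first tests the combination of terms that gives $c$, and the second tests the combination that gives $\mu$.

### Growth of a temperature deviation

In the variables (6), Eq. (9) gives

$$
\begin{aligned}
\dot s/s&=-\tfrac1{17}\left[16\delta+(4\ln2-f)\,u+(4\ln2+\tfrac12)\,v\right],\\
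\dot z&=x-\tfrac8{17}\delta+\tfrac8{17}\left[(\tfrac f{16}+4\ln2)\,u+(\tfrac12-\tfrac{\ln2}4)\,v\right].
\end{aligned} \tag{25}
$$

At $u=v=s$, the first line is Eq. (10). In the growing mode, the deviations of $x$ and of $\ln s$ are both of order $\sqrt s\,z_1$. The deviation of $\ln s$ changes the growth rate only at relative order $s+\delta$. Dropping it, we have

$$
\dot z_1=x_1+\tfrac1{17}\left(\tfrac f{16}+8\ln2-8\right)s\,z_1,\qquad \dot x_1=\omega^2z_1-s\,x_1. \tag{26}
$$

Eliminating $x_1$ gives Eq. (11).

With $s_*=16\delta/c$, Eq. (10) reads $dl=-(17/c)\,ds/[s(s+s_*)]$. Integrating from $s_0$ down to $s$,

$$
\int\omega\,dl=\frac{2B}{\pi\sqrt\delta}\left[\arctan\sqrt{\frac{s_0}{s_*}}-\arctan\sqrt{\frac s{s_*}}\right],\qquad
\int s\,dl=\frac{17}c\ln\frac{s_0+s_*}{s+s_*}. \tag{27}
$$

In the overlap region $\delta^2\ll s\ll\delta^{4/3}$, the second arctangent contributes $-\rho+o(1)$. Equation (12) is then proportional to $\rho^{-1/2}e^{-\rho}$, which matches $K_0(\rho)\simeq\sqrt{\pi/2\rho}\,e^{-\rho}$. Reading off the amplitude,

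$$
A=z_0\sqrt{\frac{17\omega_0}{4\pi\delta}}\left(1+\frac{s_0}{s_*}\right)^{-17\mu/c}\exp\left[\frac{2B}{\pi\sqrt\delta}\arctan\sqrt{\frac{s_0}{s_*}}\,\right]. \tag{28}
$$

Letting $A$ range from $A_-$ to $A_+$ gives Eq. (15).

Higher orders do not change $B$ or $p$. They multiply $\omega$ and $\dot s$ by factors $1+O(s+\delta)$. Their contribution to the exponent is thus of order $\int\sqrt s\,(s+\delta)\,dl\sim\int ds/\sqrt s$. This has a finite limit as $\delta\to0$, which is absorbed into $C(g)$.

### Last stage of the flow

Denote the right-hand side of Eq. (13) by $W(z)$. It is increasing and vanishes at $z=0$. Hence $z$ has the sign of $A$, $|z|$ decreases with $\rho$, and solutions are ordered by $A$. The amplitudes whose solutions reach $\rho=0$ therefore form an interval.

This interval contains a neighborhood of $A=0$. Indeed, $K_0$ grows only logarithmically at the origin, so for small $|A|$ the nonlinear terms are integrable and iteration of the linear solution converges.

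For a solution that reaches the origin, Gauss's law gives $Q=\int_0^\infty\rho\,W\,d\rho$. Convergence at $\rho=0$ requires $-1\le Q\le16$. Beyond these values, one of the exponentials drives $z$ to infinity at positive $\rho$. Since $x=(8\delta/17)(1-\rho z')$, Eq. (14) follows.

Multiplying Eq. (13) by $\rho^2z'$ and integrating gives a second identity, $Q^2/4=\int_0^\infty\rho\,U\,d\rho$, where $U(z)=\int_0^zW$. Solving the two identities,

$$
\int_0^\infty\rho\,(1-e^{-2z})\,d\rho=2Q-\frac{Q^2}{16}\le16,\qquad
\int_0^\infty\rho\,(1-e^{z/8})\,d\rho=-\frac Q8-\frac{Q^2}{16}\le\frac1{16}. \tag{29}
$$

By monotonicity in $\rho$, it follows that $1-e^{-2z(\rho)}\le32/\rho^2$ for $A>0$, and $1-e^{z(\rho)/8}\le1/(8\rho^2)$ for $A<0$. All such solutions are thus in the linear regime beyond a fixed radius. This bounds $|A|$, so $A_+-A_-$ is finite and positive.

We have not evaluated $A_\pm$, which affect only $C(g)$. As a rough guide, at $Q=16$ the first sum rule implies that $z$ falls to about $0.3$ near $\rho=\sqrt{32}$. This suggests $A_+\approx0.3/K_0(\sqrt{32})\sim10^2$.

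### Entry into the weak-coupling region

For small $g$ and $\beta$ near the short-range BKT point, the flow first follows the short-range separatrix, with $x\simeq1/l$ and $v\simeq1/l^2$. Meanwhile $u\propto g\,l^{1/8}$, so $s\propto g^{16/17}$ stays small and nearly constant.

In the picture of Eq. (7), the particle climbs the hill from the vortex side. At $\delta=0$ its energy is $x^2/2-8u-v/2$ to leading order, and this energy varies linearly with $\beta$. At one value of $\beta$ it equals the energy of the summit, $-17s/2$, and the particle arrives there at $l\sim g^{-8/17}$.

The microscopic model therefore crosses the central trajectory transversally, with $\partial_\beta z_0\ne0$ and $s_0\propto g^{16/17}\ll1$. Equation (15) then applies for $\delta\ll g^{8/17}$, and it reduces to Eq. (2) for $\delta\ll g^{16/17}$.
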